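\documentclass[12pt]{amsart}
\usepackage{a4wide,esint}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The planetary geostrophic limit]{The planetary geostrophic limit of a
rotating Navier-Stokes system beyond shock formation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A simultaneous fast rotation, inviscid, and vanishing friction limit is
established for compressible flows with density variations of order one.
The barotropic Navier-Stokes equations with a variable Coriolis parameter are
posed in an arbitrary smooth planar basin with no-slip walls. The initial data
may be large, discontinuous, and unbalanced, and may contain vacuum. Provided
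that friction dominates inertia and viscosity, all finite energy weak solutions
converge strongly, on every bounded time interval, to the unique entropy
solution of the planetary geostrophic equation. This is a scalar conservation
law with shocks and a nonlocal condition on the coast. The proof uses a
modulated Kruzhkov entropy, regularized at a scale which is selected by an
averaging argument.
\end{abstract}

\keywords{Fast rotation limit, compressible Navier-Stokes equations,
shallow-water equations, planetary geostrophic equation, entropy solution,
western boundary layer.}

\subjclass[2020]{35B25, 35L65, 35Q35, 35Q86.}

\maketitle

\section{Introduction}

This paper identifies the low Rossby number limit of a rotating compressible
fluid whose density does not stay close to a constant. Let $\Omega\subset\R^2$
be a smooth bounded domain, possibly with islands. We write $\Gamma=\pa\Omega$
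and $Q=(0,T)\times\Omega$, where $T>0$ is arbitrary. The density $\rho_\eps$
and the velocity $u_\eps$ solve, in $Q$,
\begin{align}
 &\pa_t\rho_\eps+\diver(\rho_\eps u_\eps)=0, \label{mass}\\
 &\eps\big(\pa_t(\rho_\eps u_\eps)+\diver(\rho_\eps u_\eps\otimes u_\eps)\big)
 +f\rho_\eps u_\eps^\perp+\na p(\rho_\eps)
 =2\nu\diver D(u_\eps)-r\rho_\eps u_\eps, \label{mom}
\end{align}
with the boundary and initial conditions
\begin{equation}\label{bc}
 u_\eps=0\ \mbox{ on }\Gamma,\qquad \rho_\eps(0)=\rho_\eps^0,\quad
 (\rho_\eps u_\eps)(0)=\rho_\eps^0u_\eps^0 .
\end{equation}
Here $u^\perp=(-u_2,u_1)$, $D(u)$ is the symmetric part of $\na u$, and
$p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. The Coriolis parameter
$f\in C^\infty(\overline\Omega)$ is positive, $\eps$ is the Rossby number,
$\nu>0$ the viscosity, and $r>0$ the friction coefficient. For $\gamma=2$, this
is a viscous shallow-water model and $\rho_\eps$ is the thickness of the layer.

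The best understood regime is the one in which the Mach (or Froude) number is
comparable to $\eps$. Then the density equals $1+O(\eps)$ and the limit is the
quasi-geostrophic equation. This was shown by Bresch and Desjardins \cite{BD03}
for weak solutions, and by J\"ungel, Lin, and Wu \cite{JLW14} for smooth
solutions with general viscosity and capillarity; the latter work is our
starting point. Ill prepared data were treated in \cite{Fan16,FGN12}, variable
Coriolis parameters in \cite{CS26,GSR06}, and other relations between the small
parameters in \cite{DDM26,Fan21}. Basin-scale ocean flows are outside the
quasi-geostrophic regime: the thickness of a layer varies as much as its mean
value, and it may vanish.

In \eqref{mom}, the Mach number is $\sqrt\eps$, which allows for such
variations. We let $\nu$ and $r$ depend on $\eps$ in such a way that
\begin{equation}\label{scal}
 r\to0,\qquad \frac{1}{r^3}\Big(\nu+\frac{\eps^2}{\nu}\Big)\to0
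 \qquad\mbox{as }\eps\to0 .
\end{equation}
The main example is a fixed Reynolds number, $\nu=\eps$, together with
$r=\eps^\alpha$ and $0<\alpha<1/3$. The Reynolds number $\eps/\nu$ may also tend
to infinity. The condition $\nu\ll r^3$ says that the frictional (Stommel)
boundary layer is wider than the viscous (Munk) layer \cite{Ped87}.

Let $n$ be the exterior normal to $\Gamma$ and $\pa_s=n^\perp\cdot\na$. We set
$$
 b=1/f,\qquad V=-\na^\perp b,\qquad \Gamma_\pm=\{x\in\Gamma:\pm V\cdot n>0\}.
$$
Then $\diver V=0$ and $V\cdot n=\pa_sb$. The limit is the planetary geostrophic
equation
\begin{align}
 &\pa_t\rho+\diver(p(\rho)V)=0\quad\mbox{in }Q,\qquad \rho(0)=\rho^0,
 \label{lim}\\
 &\pa_s(bK)=p(\rho)\,V\cdot n\quad\mbox{on }\Gamma,\qquad
 p(\rho)=K\quad\mbox{on }\Gamma_-, \label{coast}
\end{align}
in which the coastal pressure $K$ is a second unknown. Equation \eqref{lim}
describes long Rossby waves of finite amplitude \cite{AK79}. Along each regular
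level curve of $f$, it is a conservation law with a strictly convex flux, so
that the waves break into ``planetary shocks'' \cite{Dew87}. If $f$ increases
northwards, $V$ points to the west. Condition \eqref{coast} then states that the
mass arriving at a western coast is carried instantaneously along $\Gamma$ and
is emitted again at the eastern coasts. Relations of this type are familiar in
oceanography; see \cite{God75,JM02,MTQS17}.

We are not aware of a published derivation of \eqref{lim}-\eqref{coast}.
The planetary geostrophic equations derived in \cite{BGG06} form a different,
three-dimensional model for a stratified incompressible fluid. Western boundary
layers were analyzed within quasi-geostrophic models, by means of asymptotic
expansions which require assumptions on the coast near the points with
$V\cdot n=0$ \cite{DSR18,DG99}. The modulated energy method of \cite{JLW14},
like the relative entropy method for friction limits \cite{LT13}, needs a regular
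limit solution. The classical limit theorems which allow for shocks and large
data \cite{CLL94,CP10} are one-dimensional and use infinitely many entropies,
whereas weak solutions to \eqref{mass}-\eqref{mom} come with the energy
inequality only. Our main point is that, under \eqref{scal}, the energy bound
forces all Kruzhkov inequalities in the limit, up to the wall.

We now state the result. The initial data are assumed to satisfy
\begin{equation}\label{data}
 \rho_\eps^0\to\rho^0\ \mbox{ in }L^\gamma(\Omega),\qquad
 \eps\int_\Omega\rho_\eps^0|u_\eps^0|^2dx\to0,\qquad
 0\le\rho^0\in L^\infty(\Omega).
\end{equation}
No relation between $u_\eps^0$ and $\rho_\eps^0$ is imposed. Let
$q=2\gamma/(\gamma+1)$ and $h(\rho)=p(\rho)/(\gamma-1)$. A {\em finite energy
weak solution} has the usual properties: $u_\eps\in L^2(0,T;H_0^1)$; the
functions $\rho_\eps\ge0$ and $\rho_\eps u_\eps$ are weakly continuous in time
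with values in $L^\gamma$ and $L^q$ and attain the initial data; \eqref{mass}
holds in the weak and renormalized sense for test functions which need not
vanish on $\Gamma$; \eqref{mom} holds in ${\mathcal D}'(Q)$; and for almost all
$t$,
\begin{equation}\label{ei}
 E_\eps(t)+\int_0^t\!\!\int_\Omega\big(r\rho_\eps|u_\eps|^2+2\nu|D(u_\eps)|^2\big)
 \le E_\eps(0),\qquad
 E_\eps=\int_\Omega\Big(\frac\eps2\rho_\eps|u_\eps|^2+h(\rho_\eps)\Big).
\end{equation}
Without the kinetic energy on the left, \eqref{ei} holds for every $t$. Such
solutions exist globally for all $\gamma>1$ by the theory of Lions and Feireisl
\cite{Fei04,Lio98}, which is not affected by the Coriolis and friction terms.

A nonnegative function $\rho\in L^\infty(Q)\cap C([0,T];L^1(\Omega))$ with
$\rho(0)=\rho^0$ is an {\em entropy solution} to \eqref{lim}-\eqref{coast} if
\begin{equation}\label{kru}
 \pa_t|\rho-c|+\diver\big(|p(\rho)-p(c)|V\big)\le0
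 \quad\mbox{in }{\mathcal D}'(Q)\mbox{ for all }c\ge0,
\end{equation}
and if there is $K\in L^\infty((0,T)\times\Gamma)$ with $\pa_sK=0$ on
$(0,T)\times\Gamma_-$ such that
\begin{equation}\label{weak}
 \int_Q\big(\rho\,\pa_t\varphi+p(\rho)V\cdot\na\varphi\big)
 +\int_0^T\!\!\int_\Gamma bK\pa_s\varphi=0
 \quad\mbox{for all }\varphi\in C_c^\infty((0,T)\times\overline\Omega).
\end{equation}

\begin{theorem}\label{thm}
Let $\gamma>1$ and let \eqref{scal} and \eqref{data} hold. Then
\eqref{lim}-\eqref{coast} has exactly one entropy solution $\rho$, and every
family of finite energy weak solutions to \eqref{mass}-\eqref{bc} satisfies,
as $\eps\to0$,
\begin{align*}
 \rho_\eps\to\rho&\quad\mbox{in }L^\infty(0,T;L^\gamma(\Omega)),\\
 \rho_\eps u_\eps\to b\na^\perp p(\rho)&\quad\mbox{in }{\mathcal D}'(Q).
\end{align*}
Moreover, for every $t\in[0,T]$,
$$
 r\int_0^t\!\!\int_\Omega\rho_\eps|u_\eps|^2\to
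 \int_\Omega\big(h(\rho^0)-h(\rho(t))\big),\qquad
 \nu\int_Q|D(u_\eps)|^2\to0 .
$$
\end{theorem}

Thus the vanishing friction removes exactly the energy which the limit loses in
shocks and at the coast. The theorem needs no pointwise bound on $\rho_\eps$,
no smallness of the boundary layers, and no condition on the critical points of
$f$ or on the set $\{V\cdot n=0\}$. In contrast to \cite{JLW14}, the viscosity
is constant, capillarity is absent, and friction is essential to the proof. We
do not obtain a rate, and we do not claim that \eqref{scal} is necessary.

The proof replaces the modulated energy by the modulated entropy
\begin{equation}\label{H}
 \int_\Omega H(\rho_\eps,P)\,dx,\qquad
 H(\rho,P)=-\int_\rho^\infty S(p(\xi)-P)\,d\xi .
\end{equation}
The function $S\le0$ is a smoothed step, and $P=P(x)$ is a comparison pressure
which contains its own shock profiles and boundary layers. Weak solutions are
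too rough for differentiating \eqref{H}. We regularize them at a length
$\delta$ below the shock width $r$, but large enough for inertia and viscosity
to be negligible. As in \cite{CET94}, this produces a cubic commutator. It is
critical: the energy bounds it but does not make it small. We show that its
majorant is integrable with respect to $d\delta/\delta$, so that it is small at
some scale. At the wall, the geostrophic flux is of order $1/r$. It is handled
by an exact identity, for which the test function is built from a weakly defined
wall pressure. The resulting inequality is that of an integral solution in the
sense of B\'enilan \cite{Ben72}, and we conclude by a comparison with the
implicit Euler scheme, as in nonlinear semigroup theory \cite{Ben72,CL71}.

Section \ref{sec.aux} contains the energy bounds, the formal limit, the choice of
the scale, and local oscillation estimates. Section \ref{sec.thm} is devoted to
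the proof of Theorem \ref{thm}. The time-discrete problem and the uniqueness of
entropy solutions are treated in Appendix \ref{sec.app}.

\section{Auxiliary results}\label{sec.aux}

We mostly omit the index $\eps$ and write $p=p(\rho)$, $m=\rho u$. Constants
$C$ do not depend on $\eps$, which is assumed to be small, and $o(1)$ refers to
$\eps\to0$. With $Mv=rv+fv^\perp$, equation \eqref{mom} reads
\begin{equation}\label{mom2}
 Mm+\na p=\diver\Sigma-\eps\pa_tm,\qquad \Sigma=2\nu D(u)-\eps\,m\otimes u .
\end{equation}
For every vector $v$ and function $\xi$, we have
\begin{equation}\label{alg}
 v\cdot\na(f\xi)=Mv\cdot\na^\perp\xi-rv\cdot\na^\perp\xi+\xi\,v\cdot\na f .
\end{equation}
Define $\omega\to0$ by $\omega^2=r+(\nu+\eps^2/\nu)/r^3$. Then $r\le\omega^2$,
and each of $\eps$, $\nu$, $\eps^2/\nu$ is at most $\omega^2r^3$.

\begin{lemma}\label{lem.en}
We have
\begin{equation}\label{bounds}
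 \|\rho\|_{L^\infty(L^\gamma)}+r\|\sqrt\rho u\|_{L^2(Q)}^2
 +r\|m\|_{L^2(L^q)}^2+\nu\|u\|_{L^2(H^1)}^2\le C,\quad
 \|\Sigma\|_{L^1(Q)}\le C\omega r^{3/2}.
\end{equation}
For $\varphi\in C_c^\infty(\Omega)$, uniformly in $t$,
\begin{equation}\label{equi}
 \int_\Omega(\rho_\eps(t)-\rho^0)\varphi
 =\int_0^t\!\!\int_\Omega p(\rho_\eps)V\cdot\na\varphi+o(1).
\end{equation}
If $t_\eps\to0$, then $\rho_\eps(t_\eps)\to\rho^0$ in $L^\gamma(\Omega)$.
\end{lemma}

\begin{proof}
The bounds follow from \eqref{ei} and the inequalities of H\"older and Korn.
For \eqref{equi}, test \eqref{mass} with $\varphi$ and \eqref{mom2} with
$b\na^\perp\varphi$, and use $\eps\|m\|_{L^\infty(L^1)}\le C\sqrt\eps$.
If $t_\eps\to0$, \eqref{equi} gives $\rho_\eps(t_\eps)\rightharpoonup\rho^0$ in
$L^\gamma$, and \eqref{ei} gives
$\limsup\|\rho_\eps(t_\eps)\|_{L^\gamma}\le\|\rho^0\|_{L^\gamma}$. Uniform
convexity implies strong convergence.
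\end{proof}

Formally, \eqref{mom2} reduces to the geostrophic balance $m=b\na^\perp p$.
Inserting it into the weak form of \eqref{mass} and using
\begin{equation}\label{green}
 \int_\Omega b\na^\perp P\cdot\na\varphi
 =\int_\Omega PV\cdot\na\varphi+\int_\Gamma bP\,\pa_s\varphi
 \qquad(P\in H^1(\Omega)),
\end{equation}
we arrive at \eqref{weak}, with $K$ the limit of the pressure at the wall.
Because of the boundary layer, $K$ may differ from the trace of $p(\rho)$ on
$\Gamma_+$.

The comparison pressures solve problems in which friction is retained. For
$P\in H^1(\Omega)$, let $m_P=-M^{-1}\na P$. We write $L_rP=w$ if
$\int_\Omega m_P\cdot\na\varphi=-\int_\Omega w\varphi$ for all
$\varphi\in H^1(\Omega)$. In this case,
\begin{equation}\label{enP}
 r\int_\Omega|m_P|^2=\int_\Omega wP .
\end{equation}
Up to the end of Lemma \ref{lem.H}, we fix a sequence $\eps\to0$ and
time-independent functions $P$, $w$, depending on $\eps$, such that
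\begin{equation}\label{P}
 L_rP=w,\quad 0<P_*\le P\le C,\quad |w|\le C,\quad
 w\mbox{ converges in }L^1(\Omega).
\end{equation}
We set $g=1+\sqrt\rho|u|+|m_P|+\sqrt{\nu/r}\,|\na u|$ in $Q$. Then
$r\int_Qg^2\le C$.

Next, we introduce the scales
\begin{equation}\label{scales}
 \delta=\kappa r,\quad \tau=\delta^2/r=\kappa\delta,\quad
 \omega^{1/4}\le\kappa\le\omega^{1/8},
 \qquad\mbox{so that }\ \eps,\nu\le\omega r\delta^2 .
\end{equation}
Let $d(x)$ be the distance to $\Gamma$, $\pi(x)$ the nearest point on $\Gamma$,
and $Q_\delta=Q\cap\{d<5\delta\}$. Extending functions by zero outside $Q$, we
use the local averages
$$
 |v|_a(t,x)=\Big(\frac1{\delta^2}\int_{B(x,60\delta)}|v(t,y)|^ady\Big)^{1/a},
 \qquad [v](t,x)=\frac1\tau\int_{t-5\tau}^{t+5\tau}v(t',x)\,dt' .
$$
Let $k=2\gamma/(2\gamma-1)\in(1,2)$ and $q'=q/(q-1)$. All local oscillations
will be bounded in terms of
\begin{align*}
 &\Theta=G_k+\sqrt\omega\,G_2+\sqrt{\mathcal E},\qquad\mbox{where }\
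 G_a=\delta\big[|g|_a^a\big]^{1/a},\\
 &{\mathcal E}=\Big[\eps|m|_q\big(|u|_{2q'}+\delta|\na u|_2+\kappa^{-1}\big)
 +\nu|\na u|_2\Big].
\end{align*}
Since $g\ge1$ and $|\Sigma|\le Cr(\sqrt\omega\,\delta g+\omega\delta^2g^2)$,
we have in $Q$
\begin{equation}\label{Th}
 \delta\le C\Theta,\qquad r^{-1}\big[|\Sigma|_1\big]\le C(\Theta+\Theta^2).
\end{equation}

\begin{lemma}\label{lem.scale}
Let $\Psi(a)=\min\{a^{1+k},a^{2/\gamma}\}$. One can choose $\kappa$ in
\eqref{scales}, depending on $\eps$ and on the solution, such that
$$
 \int_Q(G_2^2+\Theta^2)\le C\tau,\qquad
 \int_Q\Psi(\Theta)+\int_{Q_\delta}\Theta^2=o(\tau).
$$
\end{lemma}

\begin{proof}
For every $\kappa$, we have $G_k\le CG_2$ and
$\int_QG_2^2\le C\delta^2/r=C\tau$. By \eqref{bounds}, the embedding
$H^1\subset L^{2q'}$, and the inequalities
$\delta|\na u|_2\le\|\na u\|_{L^2(\Omega)}$ and $\kappa^{-1}\le\nu^{-1/2}$,
$$
 \int_Q{\mathcal E}\le C\big(\eps(r\nu)^{-1/2}+\nu^{1/2}\big)
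 \le C\omega r\le C\sqrt\omega\,\tau .
$$
This proves the first bound. As $\Psi$ is increasing, $\Psi(2a)\le8\Psi(a)$, and
$\Psi(a)\le a^2$, it suffices to prove the second one for $G_k$ in place of
$\Theta$.

Let $N=\sup_{\delta>0}G_k/\delta$, where $\tau=\delta^2/r$ varies with $\delta$.
Up to a constant and a rescaling of time, $N^k$ is the parabolic maximal
function of $g^k$. Since $2/k>1$, the maximal theorem gives
$r\int N^2\le Cr\int g^2\le C$. Because $2/\gamma<2<1+k$,
$$
 \int_0^\infty\frac{r}{\delta^2}\Psi(\delta N)\frac{d\delta}{\delta}=CrN^2 .
$$
Furthermore, $G_k(t,x)\le C\delta N(t,x')$ if $|x-x'|\le10\delta$, and hence
$$
 \frac1\tau\int_{Q_\delta}G_k^2\le Cr\int_{Q\cap\{\delta<d<2\delta\}}N^2 .
$$
Therefore, the integral of
$\tau^{-1}(\int_Q\Psi(G_k)+\int_{Q_\delta}G_k^2)$ with respect to
$d\delta/\delta$ over the range \eqref{scales} is bounded. This range has
measure $\frac18|\log\omega|$, so the integrand is at most $C/|\log\omega|$ for
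some $\delta$.
\end{proof}

We fix this value of $\kappa$. For $x\in\overline\Omega$, let
$B_x=B(x,20\delta)$ if $d(x)\ge20\delta$ and
$B_x=\Omega\cap B(\pi(x),40\delta)$ otherwise. After division by $\delta$, these
sets are uniformly Lipschitz and uniformly star-shaped with respect to a ball.
The Bogovskii operator ${\mathcal B}$ of $B=B_x$ maps functions $v$ with zero
mean to fields which vanish on $\pa B$ and satisfy $\diver{\mathcal B}v=v$.
It preserves $C_c^\infty(B)$. For $1<a<\infty$, with norms taken with respect to
$dy/|B|$ and constants independent of $x$ and $\delta$,
\begin{equation}\label{bog}
\begin{gathered}
 \|\na{\mathcal B}v\|_{L^a}\le C\|v\|_{L^a},\qquad
 \|{\mathcal B}v\|_{L^\infty}\le C\delta\|v\|_{L^a}\ \mbox{ if }a>2,\\
 \|{\mathcal B}v\|_{L^{a'}}\le C\sup\Big\{\fint_Bv\varphi:\
 \varphi\in C^\infty(\overline B),\ \|\na\varphi\|_{L^a}\le1\Big\};
\end{gathered}
\end{equation}
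see \cite[Section III.3]{Gal11} and \cite{GHH06}.

We call $\phi$ a {\em weight} if it vanishes outside $B_x$ and
$|\phi|\le C\delta^{-2}$. Let $5\tau<t<T-5\tau$, let $\zeta$ be supported in
$(t-5\tau,t+5\tau)$ with $|\zeta|+\tau|\zeta'|\le C/\tau$, and let $\phi$ be a
weight with $\int\phi=0$. Testing \eqref{mom2} with $\zeta{\mathcal B}\phi$,
after a bounded approximation of $\phi$ by test functions, we find that
\begin{equation}\label{poin}
 \Big|\iint\zeta\phi\,p\Big|\le C\delta\int|\zeta|\fint_{B_x}|m|
 +C{\mathcal E}(t,x).
\end{equation}
This controls only time averages of the pressure. The next lemma controls the
pressure itself, by a local version of the usual pressure estimate
\cite{Fei04,Lio98}. Choose $\xi\in C_c^\infty(B_x)$, measurably in $x$, such
that $\xi\ge0$, $|\na^i\xi|\le C\delta^{-1-i}$ for $i\le2$, and
$\vartheta=f\xi^2$ has integral one. Set
$\bar\rho(t')=\int\vartheta\rho(t')$ and $\Phi(a)=\min\{|a|,a^2\}$.

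\begin{lemma}\label{lem.osc}
Let $\Lambda\ge1$. Assume that $G_2\le\Lambda$ and $\Theta\le1$ at $(t,x)$, and
that $\bar\rho\le\Lambda$ at some point of $I=[t-3\tau,t+3\tau]$. Then
$c=\bar\rho(t)$ satisfies $c\le C_\Lambda$ and
$$
 \sup_I|\bar\rho-c|\le C_\Lambda\Theta,\qquad
 \fint_I\fint_{B_x}\Phi(p-p(c))\le C_\Lambda\Theta^k .
$$
\end{lemma}

\begin{proof}
Let $B=B_x$, $J=\int m\cdot\na^\perp(\xi^2)$, and $e=\delta^{-1}\int\xi|m|$. Then
$$
 e\le C\sqrt{\bar\rho}\,|g|_2,\qquad e\le C\fint_B|m|,\qquad
 |J|+|\bar\rho\,'|\le Ce/\delta .
$$
We test \eqref{mass} with $f\xi^2$ and \eqref{mom2} with $\na^\perp(\xi^2)$.
The pressure drops out, and \eqref{alg} gives
$$
 |(\bar\rho+\eps J)'|\le C\big(r\delta^{-1}e+\delta^{-2}|\Sigma|_1\big).
$$
Let $I_*$ be either $I$ or $\tilde I=[t-5\tau,t+5\tau]$. The integral of
$e/\delta$ over a subinterval of $I_*$ of length $\eps\le\tau$ is at most
$$
 C\sup_{I_*}\sqrt{\bar\rho}\ \frac{\sqrt{\eps\tau}}{\delta^2}G_2
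 \le C\sup_{I_*}\sqrt{\bar\rho}\ \Theta .
$$
This bounds both the oscillation of $\bar\rho$ and the mean of $\eps|J|$ on the
subinterval. Together with \eqref{Th}, we obtain
\begin{equation}\label{osc}
 \operatorname{osc}_{I_*}\bar\rho\le\frac{C\delta}{\tau}\int_{I_*}e
 +C\Big(1+\sup_{I_*}\sqrt{\bar\rho}\Big)\Theta .
\end{equation}
The first term is at most $CG_2\sup_{I_*}\sqrt{\bar\rho}$. Young's inequality
shows that $\bar\rho\le\Lambda_1$ on $\tilde I$, with $\Lambda_1$ depending only
on $\Lambda$. In the rest of the proof, $C$ may depend on $\Lambda$.

Let $\beta=\beta_0(p)$, where $\beta_0$ is smooth, $0\le\beta_0'\le1$,
$\beta_0(a)=a$ for $a\le p(2\Lambda_1)+1$, and $\beta_0$ is constant for large
$a$. At each time in $\tilde I$, set $\bar\beta=\fint_B\beta$ and
$$
 A=\fint_Bp\,(\beta-\bar\beta)
 =\frac12\fint_B\fint_B(p(y)-p(y'))(\beta(y)-\beta(y'))\,dy\,dy'
 \ge\fint_B(\beta-\bar\beta)^2 .
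$$
The set $\{\rho\le2\Lambda_1\}$ has $\vartheta$-measure at least $1/2$, so it
fills a fixed fraction of $B$. Choosing $y'$ suitably in this set, we find
$c_1\le2\Lambda_1$ with $\fint_B\Phi(p-p(c_1))\le CA$. Jensen's inequality and
the bound $\rho\ge c_1\min\{1,p/p(c_1)\}$ (if $c_1>0$) give
$|p(\bar\rho)-p(c_1)|\le\gamma\int\vartheta|p-p(c_1)|$. Since the left-hand side
is also bounded, it follows that
\begin{equation}\label{A}
 \fint_B\Phi(p-p(\bar\rho))\le CA,\qquad \fint_Bp\le C(1+A).
\end{equation}

To estimate $A$, let $X={\mathcal B}(\beta-\bar\beta)$. By \eqref{bog} with
$a=2\gamma$, we have $|X|\le C\delta\min\{1,A\}^{1/(2\gamma)}$. Hence, by the
inequalities of H\"older and Young,
\begin{equation}\label{mX}
 \fint_B|Mm\cdot X|\le C(1+A)^{1/(2\gamma)}|g|_k\sup|X|
 \le C\delta|g|_kA^{1/(2\gamma)}\le\frac A2+C(\delta|g|_k)^k .
\end{equation}
The renormalized mass equation gives
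$|\pa_t\beta+\diver(\beta u)|\le C|\na u|$. We test it with
$\varphi\in C^\infty(\overline B)$, multiplied by cut-off functions of $B$ which
tend to one. Since $u\in H^1$,
$$
 \Big|\frac d{dt}\int_B\beta\varphi\Big|
 \le C\int_B\big(|u||\na\varphi|+|\na u||\varphi|\big)+C\int_{\pa B}|u||\varphi| .
$$
For $\varphi$ with zero mean, we apply the trace inequality
$\int_{\pa B}|v|\le C\int_B(|\na v|+|v|/\delta)$ and the Sobolev-Poincar\'e
inequality. The last bound in \eqref{bog} then yields
$$
 \Big(\fint_B|\pa_tX|^{q'}\Big)^{1/q'}\le C\big(|u|_{q'}+\delta|\na u|_2\big).
$$
Now test \eqref{mom2} with $\zeta X/|B|$, where $\zeta\ge0$ is as in \eqref{poin}
and $\zeta=1/\tau$ on $I$. This is justified by mollifying $X$ in time. The terms
containing $\Sigma$ and $\eps m$ are bounded by $C{\mathcal E}$, and \eqref{mX}
gives
$$
 \int\zeta A\le C(G_k^k+{\mathcal E})\le C\Theta^k .
$$
In particular, $\fint_I\fint_Bp\le C$, so that $\delta\fint_Ie\le CG_k$. Then
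\eqref{osc} with $I_*=I$ proves the first estimate of the lemma, and \eqref{A}
proves the second one.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec.thm}

The main step is the following balance for the modulated entropy \eqref{H}.

\begin{lemma}\label{lem.H}
Let \eqref{P} hold. Let $S$ be smooth and nondecreasing, equal to zero on
$[0,\infty)$, and constant on $(-\infty,-z_0]$, where $0<z_0<P_*$. Let
$0\le\psi\in C_c^\infty(0,T)$. Then there are numbers $D_\eps\ge0$ such that
$$
 \int_Q\big(\psi'H(\rho_\eps,P)-\psi\,w\,S(p(\rho_\eps)-P)\big)=D_\eps+o(1).
$$
If, in addition, $P$ is constant and $\xi S'(p(\xi)-P)\le1$ for all $\xi\ge0$,
then
\begin{equation}\label{D}
 D_\eps\le r\int_Q\psi\rho_\eps|u_\eps|^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $z=p-P$ and $\hat m=m-m_P$. Let $\eta$ be the standard even mollifier on
$(-1,1)$; it satisfies $|\eta'|\le C\eta^{1/\gamma}$. We denote by $\av{\cdot}$
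the convolution in time with $\tau^{-1}\eta(\cdot/\tau)$, and we consider only
times close to the support of $\psi$. By \eqref{mom2},
\begin{equation}\label{z}
 \na\av z=F+\diver\av\Sigma,\qquad F=-M\av{\hat m}-\eps\pa_t\av m .
\end{equation}
Let $j$ and $j_\Gamma$ be even mollifiers of radius $\delta$ on $\R^2$ and, with
respect to arc length, on each component of $\Gamma$.

{\em Step 1: the test function.} For $\zeta\in C^\infty(\Gamma)$, take a smooth
field $X$ with $X=\zeta n$ on $\Gamma$, and define at each time
\begin{equation}\label{W}
 W(\zeta)=\int_\Omega\big(\av z\diver X+F\cdot X-\av\Sigma:\na X\big).
\end{equation}
This does not depend on $X$. Indeed, a smooth field vanishing on $\Gamma$ can be
cut off near $\Gamma$ with uniformly bounded gradients, so that \eqref{z} and
dominated convergence apply. We define
$$
 Z(t,y)=j*\av z(t,y)\ \mbox{ if }d(y)>\delta,\qquad
 Z(t,y)=W(j_\Gamma(y-\cdot))\ \mbox{ if }y\in\Gamma .
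$$
Let $\chi=\chi_0(d/\delta)$ be a smooth cut-off with $\chi=0$ for $d\le2\delta$
and $\chi=1$ for $d\ge3\delta$, and let $\theta=1-j*\chi$. Thus $\theta=1$ for
$d\le\delta$ and $\theta=0$ for $d\ge4\delta$. We set
$$
 \Xi=j*(\chi bS(Z))+\theta\,\Xi_\Gamma\circ\pi,\qquad
 \Xi_\Gamma=j_\Gamma*(bS(Z)).
$$
Testing the time-averaged mass equation with $\psi f\Xi$ and using \eqref{alg}
and $L_rP=w$, we obtain
\begin{equation}\label{main}
 \int_Q\psi f\Xi\,\pa_t\av\rho+\int_Q\psi wf\Xi=\int_0^T\psi\,(I_1+I_2+I_3)\,dt,
\end{equation}
where
$$
 I_1=\int_\Omega M\av{\hat m}\cdot\na^\perp\Xi,\quad
 I_2=-r\int_\Omega\av{\hat m}\cdot\na^\perp\Xi,\quad
 I_3=\int_\Omega\Xi\,\av{\hat m}\cdot\na f .
$$
We write $a\simeq a'$ if $\int\psi(a-a')dt=o(1)$.

{\em Step 2: local bounds.} Fix $(t,x)$, and let $\Theta=\Theta(t,x)$,
$|t'-t|\le\tau$, and $\bar p=\fint_{B_x}\av p(t')$. Let $y$ be a point with
$|y-x|\le10\delta$ at which $Z$ is defined, and let $\phi$ be a weight with
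integral one. We claim that, at time $t'$,
\begin{equation}\label{loc1}
 \delta\fint_{B_x}\av{|m|+|m_P|}+\Big|Z(y)-\int\phi\av z\Big|
 \le C\big((1+\bar p)^{1/(2\gamma)}\Theta+\Theta^2\big).
\end{equation}
The bound for the first term is H\"older's inequality. If $d(y)>\delta$, the
bound for the second term follows from \eqref{poin} and the Poincar\'e
inequality for $P$. If $y\in\Gamma$, we choose $X$ in \eqref{W} with support in
$B(y,3\delta)$ and $|X|+\delta|\na X|\le C/\delta$. Then $\diver X$ is a weight
with integral one, and the last two terms in \eqref{W} are bounded by
$C\delta\fint_{B_x}\av{|\hat m|}+C{\mathcal E}$. This proves \eqref{loc1}.

Taking $\phi=1/|B_x|$ and using Young's inequality, we deduce that
\begin{equation}\label{loc2}
\begin{gathered}
 \mbox{if $Z(t',y)<0$ for one such $y$, then }\bar p\le C(1+\Theta^2),\\
 \mbox{and the right-hand side of \eqref{loc1} is at most }C(\Theta+\Theta^2).
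\end{gathered}
\end{equation}
Otherwise, $S(Z)=0$ at all these points. In both cases, the oscillation of
$bS(Z)$ in $B(x,10\delta)$ is at most $C\min\{1,\Theta\}$. The linear map
$bS(Z)\mapsto\Xi$ preserves constants, and hence
\begin{equation}\label{Xi}
 \delta|\na\Xi|+\delta^2|\na^2\Xi|\le C\min\{1,\Theta\}.
\end{equation}

We record two further estimates. By Lemma \ref{lem.scale} and
$|Q_\delta|\le C\delta$,
\begin{equation}\label{layer}
 \frac1\delta\int_{Q_\delta}(\Theta+\Theta^2)\le C(\sqrt\kappa+\kappa)=o(1).
\end{equation}
Next, let $\mu=j*\av{\hat m}$. We mollify \eqref{z} and commute $f$ with $j*$,
which costs a factor $\delta\le r$. This gives $\mu=b\na^\perp Z+R$ in
$\{d>\delta\}$, where, by \eqref{bounds},
\begin{equation}\label{R}
 \int_0^T\!\!\int_{\{d>\delta\}}\psi\,(|R|+\delta|\na R|)
 \le C\Big(r+\frac\eps\tau\Big)r^{-1/2}+\frac C\delta\|\Sigma\|_{L^1(Q)}
 \le C\sqrt r .
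\end{equation}

{\em Step 3: estimate of $I_1$.} Near $\Gamma$, the function $\Xi$ is constant
along the normals. Hence the divergence-free field $X=\na^\perp\Xi$ equals
$-(\pa_s\Xi_\Gamma)n$ on $\Gamma$, and \eqref{W} gives
$$
 I_1=W(\pa_s\Xi_\Gamma)-\int_\Omega\big(\av\Sigma:\na\na^\perp\Xi
 +\eps\pa_t\av m\cdot\na^\perp\Xi\big).
$$
By \eqref{Xi}, \eqref{bounds}, and Lemma \ref{lem.scale}, the time integral of
the last term is bounded by
$$
 C\Big(\frac{\eps}{r\delta^2}+\frac{\sqrt{\nu\tau}}{\delta^2}
 +\frac{\eps}{\tau\delta\sqrt r}\Big)\le C\sqrt\omega .
$$
Let $\hat S(a)=\int_0^aS$, which is Lipschitz continuous and vanishes for
$a\ge0$. The definition of $Z$ on $\Gamma$ yields an exact identity for the wall
term:
\begin{equation}\label{I1}
 I_1\simeq W(\pa_s\Xi_\Gamma)=\int_\Gamma Z\,\pa_s(bS(Z))
 =-\int_\Gamma b\,\pa_s\hat S(Z)=\int_\Gamma\hat S(Z)\,V\cdot n .
\end{equation}

{\em Step 4: estimate of $I_2$.} We write
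$$
 \na^\perp\Xi=j*\big(\chi\na^\perp(bS(Z))\big)+Y,\qquad
 Y=j*\big(bS(Z)\na^\perp\chi\big)+\na^\perp(\theta\,\Xi_\Gamma\circ\pi).
$$
The field $Y$ is supported in $\{d\le4\delta\}$, and it vanishes if $bS(Z)$ is
replaced by a constant. Thus $|Y|\le C\delta^{-1}\min\{1,\Theta(t,x)\}$ in
$B(x,\delta)$, and $Y=0$ there unless \eqref{loc2} applies. Averaging over the
balls $B(x,\delta)$ and using \eqref{loc1} and Lemma \ref{lem.scale}, we find
$$
 r\int_Q\psi|\av{\hat m}||Y|
 \le\frac{Cr}{\delta^2}\int_{Q_\delta}(\Theta+\Theta^2)\min\{1,\Theta\}
 \le\frac C\tau\int_{Q_\delta}\Theta^2=o(1).
$$
Consequently,
$$
 I_2\simeq-r\int_\Omega\chi b^2S'(Z)|\na Z|^2
 -r\int_\Omega\chi bR\cdot\na^\perp S(Z)-r\int_\Omega\chi S(Z)\mu\cdot\na^\perp b .
$$
After integration in time, the last term is $O(\sqrt r)$. In the middle term, we
integrate by parts; by \eqref{R}, it is $O(r^{3/2}/\delta)=O(\omega/\kappa)=o(1)$.
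Hence
\begin{equation}\label{I2}
 \int_0^T\psi I_2\,dt=-D_\eps+o(1),\qquad
 D_\eps:=r\int_Q\psi\chi b^2S'(Z)|\na Z|^2\ge0 .
\end{equation}
Since $b^2|\na Z|^2\le|\mu|^2-2bR\cdot\na^\perp Z$, the same integration by parts
shows that $D_\eps\le r\int_Q\psi\chi S'(Z)|\mu|^2+o(1)$. If $P$ is constant,
then $Z=p(\xi)-P$ with $\xi\ge j*\av\rho$ by Jensen's inequality, and
$|\mu|^2\le\xi\,j*\av{\rho|u|^2}$. As $\av\psi\to\psi$ uniformly, \eqref{D}
follows.

{\em Step 5: estimate of $I_3$.} The contribution of $\theta\,\Xi_\Gamma\circ\pi$
is negligible by \eqref{loc1}, \eqref{loc2}, and \eqref{layer}. For the other
part, we use \eqref{R} and $b^2\na f=-\na b$:
$$
 I_3\simeq\int_\Omega\chi bS(Z)\,\mu\cdot\na f
 \simeq-\int_\Omega\chi\na^\perp\hat S(Z)\cdot\na b
 =\int_\Omega\hat S(Z)\,V\cdot\na\chi .
$$
On the support of $\na\chi$, we have $Z\ge-C$, so that $\hat S(Z)$ is bounded.
Moreover, $|\hat S(Z)-\hat S(Z\circ\pi)|\le C(\Theta+\Theta^2)$ there, by
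\eqref{loc1} and \eqref{loc2}. We use \eqref{layer} and integrate along the
normals to obtain $I_3\simeq-\int_\Gamma\hat S(Z)V\cdot n$. This cancels
\eqref{I1}. The right-hand side of \eqref{main} is therefore $-D_\eps+o(1)$.

{\em Step 6: the time derivative.} Moving the mollifiers in $\Xi$ to the other
factor, we write the first term in \eqref{main} as
\begin{equation}\label{time}
 \int_\Omega\chi(y)a(y){\mathcal T}(y)\,dy+\int_\Gamma a(y){\mathcal T}(y)\,ds,
 \qquad {\mathcal T}(y)=\int_0^T\psi S(Z)\pa_t\varrho\,dt .
\end{equation}
Here $\varrho(t,y)=\int\phi_y\av\rho(t)$, and the probability densities
$\phi_y$ and the numbers $a(y)$ are given by
$$
 a(y)\phi_y=b(y)f\,j(y-\cdot)\ \mbox{ in the interior},\qquad
 a(y)\phi_y=b(y)f\theta\,j_\Gamma(y-\pi(\cdot))\ \mbox{ on }\Gamma .
$$
We have $a=1+O(\delta)$ in the interior and $\delta/C\le a\le C\delta$ on
$\Gamma$. Let $P_y=\int\phi_yP$.

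Fix $y$. Let $x=y$ in the interior case, and let $x$ be any point of
$\Omega\cap B(y,\delta)$ if $y\in\Gamma$. Then $\phi_y$ is a weight on $B_x$.
For a large number $\Lambda$, define the bounded function
$$
 U(t)=H(\varrho(t,y),P_y)\ \mbox{ if }\av{\bar\rho}(t)\le\Lambda,\qquad
 U(t)=0\ \mbox{ otherwise},
$$
and consider, on the interval $J=[t,t+\tau]$, the error
$$
 e(t)=\Big|\int_J\big(\psi S(Z)\pa_t\varrho+\psi'U\big)dt'
 -(\psi U)(t+\tau)+(\psi U)(t)\Big| .
$$
The quantities $G_2$ and $\Theta$ are evaluated at $(t,x)$, constants $C$ do not
depend on $\Lambda$, and $\Theta_\Lambda\in(0,1)$ is a sufficiently small number
depending on $\Lambda$. We distinguish three cases.

(a) Let $G_2>\Lambda$ or $\Theta>\Theta_\Lambda$. The bound
$|\eta'|\le C\eta^{1/\gamma}$ and H\"older's inequality give
$\tau|\pa_t\varrho|\le C\bar p^{1/\gamma}$. At the times with $S(Z)\ne0$, we may
use \eqref{loc2}. Hence $e(t)\le C(1+\Theta^{2/\gamma})$.

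(b) Let $G_2\le\Lambda$, $\Theta\le\Theta_\Lambda$, and
$\av{\bar\rho}>\Lambda$ on $J$. Then $\bar p\ge p(\Lambda)/C$ on $J$. If
$\Lambda$ is large, \eqref{loc2} shows that $S(Z)=0$ on $J$. Since also $U=0$,
we have $e(t)=0$.

(c) In the remaining case, Lemma \ref{lem.osc} applies. On $J$, we have
$\bar p\le C_\Lambda$ and
\begin{equation}\label{close}
 |\av{\bar\rho}-c|+\fint_{B_x}\big\langle|p-p(c)|+|\rho-c|\big\rangle
 +\fint_{B_x}|P-P_y|\le C_\Lambda\Theta^{k/(2\gamma)}.
\end{equation}
Thus $\varrho\ge\Lambda-1$ whenever $\av{\bar\rho}>\Lambda$, in which case
$H(\varrho,P_y)=0$. Therefore, $U=H(\varrho,P_y)$ on all of $J$, and
\begin{equation}\label{e}
 e(t)\le C\int_J|\pa_t\varrho|\,\big|S(Z)-S(p(\varrho)-P_y)\big|\,dt' .
\end{equation}
By \eqref{loc1},
\begin{equation}\label{Zy}
 \Big|Z+P_y-\int\phi_y\av p\Big|\le
 \begin{cases}C_\Lambda\Theta&\mbox{on }\Gamma,\\
 C_\Lambda\delta\Theta\le C_\Lambda\Theta^2&\mbox{in the interior}.\end{cases}
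\end{equation}
For the second line, note that $(j(y-\cdot)-\phi_y)/\delta$ is a weight with
integral zero. If $p(c)\le(P_*-z_0)/2$, then \eqref{close} and \eqref{Zy} show
that both arguments of $S$ in \eqref{e} are below $-z_0$, and $e(t)=0$.
Otherwise, $c$ is bounded away from zero, so that
$$
 0\le p(\rho)-p(c)-p'(c)(\rho-c)\le C_\Lambda\Phi(p(\rho)-p(c))
 \quad\mbox{for all }\rho\ge0 .
$$
With Lemma \ref{lem.osc}, this has two consequences. First,
$$
 0\le\int\phi_y\av p-p(\varrho)\le C_\Lambda\Theta^k .
$$
Second, for $t'\in J$ and $\zeta=\tau^{-1}\eta'((t'-\cdot)/\tau)$,
$$
 \tau\pa_t\varrho(t')=\int\zeta(\bar\rho-c)+\iint\zeta(\phi_y-\vartheta)\rho
 =\frac1{p'(c)}\iint\zeta(\phi_y-\vartheta)p+O(C_\Lambda\Theta).
$$
By \eqref{poin}, $\tau|\pa_t\varrho|\le C_\Lambda\Theta$. We insert these bounds
and \eqref{Zy} into \eqref{e} and obtain $e(t)\le C_\Lambda\Theta^{1+k}$ in the
interior and $e(t)\le C_\Lambda\Theta^2$ on $\Gamma$.

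We sum the errors over a partition of the time axis into intervals of length
$\tau$, so that the endpoint values of $\psi U$ cancel, and we average over the
translates of the partition. The three cases give
\begin{equation}\label{T}
 \Big|{\mathcal T}(y)+\int_0^T\psi'U\,dt\Big|
 \le\frac1\tau\int_0^T\Big(\frac{C}{\Lambda^2}G_2^2+C_\Lambda\Psi(\Theta)\Big)(t,x)\,dt
\end{equation}
in the interior. On $\Gamma$, the same holds with $\Theta^2$ in place of
$\Psi(\Theta)$; there we also average over $x$. By Lemma \ref{lem.scale}, the
total contribution of the right-hand sides to \eqref{time} is at most
$C\Lambda^{-2}+o(1)$. The contribution of $\psi'U$ on $\Gamma$ is $O(\delta)$.

{\em Step 7: conclusion.} In the interior, the set of $(t,y)$ in case (a) has
measure $o(1)$ by Lemma \ref{lem.scale}. The set in case (b) has measure at most
$C/\Lambda$, since the mass is bounded. In case (c), \eqref{close} and
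\eqref{Zy} imply
$$
 \big|U-j*\av{H(\rho,P)}\big|+\big|S(Z)-j*\av{S(z)}\big|
 \le C_\Lambda\Theta^{k/(2\gamma)},
$$
which tends to zero in $L^1(Q)$. All four functions on the left are bounded.
Since $\psi$ is smooth and $w$ converges in $L^1$, the mollifiers can be removed
in the integrals against $\psi'$ and $\psi w$. Hence the left-hand side of
\eqref{main} equals
$$
 -\int_Q\psi'H(\rho,P)+\int_Q\psi wS(z)+O(1/\Lambda)+o(1).
$$
By Step 5, it also equals $-D_\eps+o(1)$. Since $D_\eps$ does not depend on
$\Lambda$, the lemma follows by letting $\eps\to0$ and then $\Lambda\to\infty$.
\end{proof}

We turn to Theorem \ref{thm}. Entropy solutions are unique by Theorem
\ref{thm.uni} below. It is therefore enough to prove the convergence along a
subsequence of any given sequence $\eps\to0$.

Let $a>0$. Choose a smooth function $v_0$, positive on $\overline\Omega$ and
constant near $\Gamma$, with $\|v_0-\rho^0\|_{L^1}\le a$ and
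$v_0\le\|\rho^0\|_{L^\infty}+1$. The functions $L_rp(v_0)$ converge uniformly as
$r\to0$; let $C_0\ge1$ bound their $L^1$ norms. For a step size $\sigma>0$, we
solve
\begin{equation}\label{scheme}
 v_i^r+\sigma L_rp(v_i^r)=v_{i-1}^r\quad(i\ge1),\qquad v_0^r=v_0 .
\end{equation}
By Lemma \ref{lem.scheme}, the $v_i^r$ stay between $\min v_0$ and $\max v_0$,
have the same mass as $v_0$, and converge along a subsequence to functions $v_i$
in $L^1$. The contraction property in that lemma gives
$\|v_i-v_{i-1}\|_{L^1}\le C_0\sigma$. Passing to a further subsequence, we let
$\ell_i$ be the weak-$*$ limit of $\int_\Omega(v_i-\rho_\eps)_+$ in
$L^\infty(0,T)$.

We apply Lemma \ref{lem.H} with $P=p(v_i^r)$ and $S=-1$ on $(-\infty,-z_0]$. Both
$H(\rho,P)$ and $-S(p(\rho)-P)(v_i^r-\rho)$ differ from $(v_i^r-\rho)_+$ by
$O(z_0)$. For $i\ge1$, we have $\sigma w=(v_{i-1}^r-\rho)-(v_i^r-\rho)$, and thus
$$
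 -\sigma wS(p(\rho)-P)\le(v_{i-1}^r-\rho)_+-(v_i^r-\rho)_++Cz_0 .
$$
Letting $\eps\to0$ and then $z_0\to0$, we obtain in ${\mathcal D}'(0,T)$
\begin{equation}\label{ell}
 \ell_0'\le C_0,\qquad \sigma\ell_i'\le\ell_{i-1}-\ell_i\quad(i\ge1).
\end{equation}
The last statement of Lemma \ref{lem.en} gives $\ell_i(0+)\le a+C_0i\sigma$.
The functions $y_i=(t-i\sigma)^2+\sigma t$ satisfy $\sigma y_i'=y_{i-1}-y_i$.
By concavity, $\sigma(\sqrt{y_i})'\ge\sqrt{y_{i-1}}-\sqrt{y_i}$. Induction on $i$
in \eqref{ell} now shows that $\ell_i\le a+C_0\sqrt{y_i}$. Let
$v^\sigma(t)=v_i$ for $(i-1)\sigma<t\le i\sigma$. The masses of $\rho_\eps$ and
$v^\sigma$ differ by at most $a+o(1)$, so that
$$
 \limsup_{\eps\to0}\|\rho_\eps-v^\sigma\|_{L^1(Q)}
 \le T\big(3a+2C_0\sqrt{\sigma^2+\sigma T}\big).
$$

We take a sequence $a\to0$, choose $\sigma$ such that $C_0^2\sigma\to0$, and
extract a diagonal subsequence in $\eps$. Then $(\rho_\eps)$ is a Cauchy sequence
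in $L^1(Q)$, and its limit $\rho$ is also the limit of the bounded sequence
$(v^\sigma)$. Passing to the limit in \eqref{dweak} and \eqref{dkru}, with a
weak-$*$ limit of the coastal pressures, we find that $\rho$ satisfies
\eqref{kru} and \eqref{weak}. If $\tilde v_0$ is another admissible datum with
constant $\tilde C_0$, the contraction property gives
$$
 \|v^\sigma(t)-v^\sigma(t')\|_{L^1}
 \le2\|v_0-\tilde v_0\|_{L^1}+\tilde C_0(|t-t'|+\sigma).
$$
Hence $\rho\in C([0,T];L^1)$ and $\rho(0)=\rho^0$, and $\rho$ is an entropy
solution. Since weak solutions to \eqref{mass}-\eqref{bc} exist, this also proves
the existence statement.

It remains to improve the convergence. Let $L=\|\rho\|_{L^\infty}+1$ and
$0<a<1$. We apply Lemma \ref{lem.H} with $P=p(L+2)$ and $w=0$, choosing $S$ such
that $\xi S'(p(\xi)-P)$ takes values in $[0,1]$, equals one on $[a,L]$, and
vanishes outside $[a/2,L+1]$. Then $\pa_\rho^2H=h''$ on $[a,L]$, and on $[0,L]$
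the function $H(\cdot,P)$ differs from $h$ by an affine function plus
$O(a^\gamma)$. The affine part does not contribute, by conservation of mass. We
let $\eps\to0$, $a\to0$, and let $\psi$ increase to the indicator function of
$(0,t)$. Then \eqref{D} yields, whenever $t_\eps\to t$,
$$
 \int_\Omega\big(h(\rho^0)-h(\rho(t))\big)
 \le\liminf_{\eps\to0}\,r\int_0^{t_\eps}\!\!\int_\Omega\rho_\eps|u_\eps|^2 .
$$
By the equicontinuity expressed in \eqref{equi},
$\rho_\eps(t_\eps)\rightharpoonup\rho(t)$ in $L^\gamma$, so that
$\int h(\rho(t))\le\liminf\int h(\rho_\eps(t_\eps))$. These two lower bounds add
up to $\lim E_\eps(0)$. In view of \eqref{ei}, both are attained as limits, and
the viscous dissipation tends to zero. In particular,
$\rho_\eps(t_\eps)\to\rho(t)$ strongly in $L^\gamma$, which means that the
convergence is uniform in time. Finally, $p(\rho_\eps)\to p(\rho)$ in $L^1(Q)$,
and \eqref{mom2} and \eqref{bounds} show that
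$\rho_\eps u_\eps\to b\na^\perp p(\rho)$ in ${\mathcal D}'(Q)$. This completes
the proof of Theorem \ref{thm}.

\begin{appendix}
\section{Approximation and uniqueness of entropy solutions}\label{sec.app}

We first study the scheme \eqref{scheme}. No expansion of the boundary layer is
needed; a lower bound for the energy dissipated in it is sufficient.

\begin{lemma}\label{lem.scheme}
Let $\sigma>0$ and $0<c_1\le\tilde v^r\le c_2$. Then the equation
$v^r+\sigma L_rp(v^r)=\tilde v^r$ has a unique solution with
$c_1\le v^r\le c_2$. The map $\tilde v^r\mapsto v^r$ preserves the mass and is
nonexpansive in $L^1(\Omega)$. If $\tilde v^r\to\tilde v$ in $L^1$ as $r\to0$,
then a subsequence of $(v^r)$ converges in $L^1$. Its limit $v$ satisfies
\begin{gather}
 \int_\Omega\Big(p(v)V\cdot\na\varphi-\frac{v-\tilde v}{\sigma}\varphi\Big)
 +\int_\Gamma bK\pa_s\varphi=0\quad\mbox{for }\varphi\in C^\infty(\overline\Omega),
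 \label{dweak}\\
 |v-c|-|\tilde v-c|+\sigma\diver\big(|p(v)-p(c)|V\big)\le0
 \quad\mbox{in }{\mathcal D}'(\Omega)\mbox{ for }c\ge0, \label{dkru}
\end{gather}
with a function $K$ such that $0\le K\le p(c_2)$ and $\pa_sK=0$ on $\Gamma_-$.
\end{lemma}

\begin{proof}
We use $P_r=p(v^r)$ as the unknown and extend $p^{-1}$ from $[p(c_1),p(c_2)]$ to
an increasing bi-Lipschitz function on $\R$. Since
$M^{-1}\xi\cdot\xi=r|\xi|^2/(r^2+f^2)$, the problem is Lipschitz continuous and
strongly monotone on $H^1(\Omega)$, and it has a unique solution. The bounds,
the conservation of mass, and the $L^1$ estimate follow by testing with
$(P_r-p(c_2))_+$, $(p(c_1)-P_r)_+$, one, and a regularized sign of the difference
of two solutions.

Let $w_r=L_rP_r=(\tilde v^r-v^r)/\sigma$ and $m_r=m_{P_r}$. By \eqref{enP},
$r\int|m_r|^2\le C$. Since $m_r=b\na^\perp P_r+rb\,m_r^\perp$, formula
\eqref{green} gives
\begin{equation}\label{wr}
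 \int_\Omega\big(P_rV\cdot\na\varphi+w_r\varphi+rb\,m_r^\perp\cdot\na\varphi\big)
 +\int_\Gamma bP_r\pa_s\varphi=0 .
\end{equation}
Along a subsequence, $P_r$, $w_r$, and $P_r|_\Gamma$ converge weakly-$*$ in
$L^\infty$ to $P$, $w$, and $K$. In the limit, $\diver(PV)=w$. Thus $P$ is
Lipschitz continuous along almost every integral curve of $V$. It has a trace
$P_\Gamma$ on $\Gamma_\pm$ and obeys the chain rule along $V$. Green's formula
follows by using the cut-off $\min\{1,d/a\}$ with $a\to0$; the part of $\Gamma$
where $V\cdot n=0$ does not contribute, by dominated convergence. We obtain
\begin{equation}\label{trace}
 \pa_s(bK)=P_\Gamma V\cdot n,\qquad
 \int_\Omega wP=\frac12\int_\Gamma P_\Gamma^2\,V\cdot n
 =\frac12\int_\Gamma(K-P_\Gamma)^2V\cdot n .
\end{equation}
The last equality holds because $\pa_s(bK^2)=(2KP_\Gamma-K^2)V\cdot n$.

Let $\phi\in C_c^\infty(\Gamma_+\cup\Gamma_-)$. We extend $\phi$, $n$, and
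$V_n=V\cdot n$ constantly along the normals and take in \eqref{wr}
$$
 \varphi=\phi\,e^{-\lambda d/r},\qquad \lambda=(f\circ\pi)^2|V_n|,
$$
cut off away from $\Gamma$. Up to exponentially small terms,
$\pa_n\varphi=\lambda\varphi/r$, and the tangential derivative is
$O(e^{-d/(Cr)})$. We integrate by parts in the first term of \eqref{wr} and use
$m_r^\perp=-b\na P_r-rb\,m_r$ in the third one:
\begin{align*}
 \int_\Omega P_rV\cdot\na\varphi
 &=\int_\Gamma P_rV_n\phi-\int_\Omega V_n\varphi\,\pa_nP_r+O(r),\\
 r\int_\Omega b\,m_r^\perp\cdot\na\varphi
 &=-\int_\Omega|V_n|\varphi\,\pa_nP_r+O(r).
\end{align*}
Together with \eqref{trace}, this shows that
\begin{equation}\label{bl}
 \lim_{r\to0}\int_\Omega(V_n+|V_n|)\varphi\,\pa_nP_r
 =\int_\Gamma(K-P_\Gamma)V_n\phi .
\end{equation}
If $\phi$ is supported in $\Gamma_-$, the left-hand side vanishes. Hence
$K=P_\Gamma$ and $\pa_sK=0$ on $\Gamma_-$. If $\phi$ is supported in $\Gamma_+$,
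we integrate the inequality
$$
 r|m_r|^2=\frac{r|\na P_r|^2}{r^2+f^2}
 \ge2V_n\varphi\,\pa_nP_r-\frac{r^2+f^2}{r}V_n^2\varphi^2
$$
and deduce from \eqref{enP} and \eqref{bl} that
$$
 \liminf_{r\to0}\int_\Omega w_rP_r
 \ge\int_{\Gamma_+}\Big((K-P_\Gamma)\phi-\frac{\phi^2}2\Big)V_n .
$$
By \eqref{trace}, the supremum of the right-hand side over $\phi$ is
$\int_\Omega wP$. Since $v^r=\tilde v^r-\sigma w_r$ and $\tilde v^r$ converges
strongly, it follows that
$$
 \limsup_{r\to0}\int_\Omega\big(v^r-p^{-1}(P)\big)(P_r-P)\le0 .
$$
Hence $v^r\to v=p^{-1}(P)$ in $L^2$. Now \eqref{dweak} is the limit of
\eqref{wr}, and \eqref{dkru} follows from the chain rule
$\diver(|P-p(c)|V)=\sign(v-c)\,w$.
\end{proof}

\begin{theorem}[Uniqueness for the planetary geostrophic equation]\label{thm.uni}
Every entropy solution satisfies \eqref{coast} in the sense of strong traces.
For two entropy solutions $\rho$ and $\tilde\rho$,
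$$
 \|\rho(t)-\tilde\rho(t)\|_{L^1(\Omega)}\le\|\rho(0)-\tilde\rho(0)\|_{L^1(\Omega)},
 \qquad0\le t\le T .
$$
\end{theorem}

\begin{proof}
Near a point of $\Gamma_\pm$, we use as coordinates $b$ and the time $\xi$ of the
flow of $V$ issuing from $\Gamma$. They preserve area, the boundary becomes
$\{\xi=0\}$, and $\rho$ is a bounded entropy solution to
$\pa_t\rho+\pa_\xi p(\rho)=0$. For a bounded entropy solution to a scalar
conservation law whose flux depends only on the unknown, the normal component of
the flux has a strong $L^1_{\rm loc}$ trace at a flat boundary, without any
nondegeneracy assumption \cite{Pan07}. Thus $p(\rho)$ has a strong trace
$p_\Gamma$ on $(0,T)\times\Gamma_\pm$. Test functions in \eqref{weak} which
concentrate at $\Gamma$ give $\pa_s(bK)=p_\Gamma V\cdot n$, the right-hand side
being zero where $V\cdot n=0$. In particular, $K(t,\cdot)$ is Lipschitz continuous
for almost all $t$, and $K=p_\Gamma$ on $\Gamma_-$.

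Kruzhkov's doubling of variables \cite{Kru70} turns \eqref{kru} into
$$
 \pa_t|\rho-\tilde\rho|+\diver\big(|p(\rho)-p(\tilde\rho)|V\big)\le0
 \quad\mbox{in }{\mathcal D}'(Q).
$$
We test with $\min\{1,d/a\}$ and let $a\to0$. Since
$K-\tilde K=p_\Gamma-\tilde p_\Gamma$ on $\Gamma_-$,
\begin{align*}
 \frac d{dt}\int_\Omega|\rho-\tilde\rho|
 &\le-\int_\Gamma|p_\Gamma-\tilde p_\Gamma|\,V\cdot n
 \le-\int_\Gamma\sign(K-\tilde K)(p_\Gamma-\tilde p_\Gamma)\,V\cdot n\\
 &=-\int_\Gamma\pa_s\big(b|K-\tilde K|\big)=0 . \qedhere
\end{align*}
\end{proof}
\end{appendix}

\end{document}
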